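\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Finiteness of actions of $p$-adic lattices]{A short proof of finiteness for low-dimensional actions of $p$-adic lattices}
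\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonen Cohen showed that an irreducible lattice in a product of simple $p$-adic groups, one of which has rank $r\geq2$, has no infinite $C^1$-action on a compact manifold of dimension less than $r$, and no infinite volume-preserving one in dimension $r$. We give a short proof of this theorem. It does not use Ratner's theorems, cocycle superrigidity, strong property (T), or any case of the Hilbert--Smith conjecture. The invariance principle that it needs is proved by a finite entropy count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Brown, Fisher and Hurtado \cite{BFH} on Zimmer's conjecture shows that a lattice in a higher rank simple Lie group can act on a compact manifold of small dimension only through a finite quotient. Gonen Cohen \cite{GC} recently carried their method over to totally disconnected groups. The aim of this paper is a simpler proof of the main theorem of \cite{GC}, under the same hypotheses.

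Manifolds are connected and have no boundary. An algebraic group is called simple if it is almost simple over its field of definition.

\begin{thmA}[{\cite{GC}}]
Let $\Gamma$ be an irreducible lattice in $G=\prod_{p\in S}\GG_p(\Q_p)$, where $S$ is a finite set of primes and each $\GG_p$ is a connected simple $\Q_p$-group. Suppose that $r=\max_{p\in S}\rank_{\Q_p}(\GG_p)$ is at least $2$. For a compact manifold $M$, a homomorphism $\alpha:\Gamma\to\Diff^1(M)$ has finite image in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim M<r$;
\item[(ii)] $\dim M=r$ and there is an $\alpha(\Gamma)$-invariant $C^1$-volume form.
\end{enumerate}
\end{thmA}

As in \cite{GC}, everything comes down to a single factor.

\begin{thmAp}[{\cite{GC}}]
Let $\Gamma$ be a lattice in $G=\GG(k)$, where $k$ is a finite extension of $\Q_p$ and $\GG$ is a connected simple $k$-group of $k$-rank $r\geq2$. If $M$ is a compact manifold and $\alpha:\Gamma\to\Diff^1(M)$ is a homomorphism satisfying {\rm(i)} or {\rm(ii)}, then $\alpha$ has finite image.
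\end{thmAp}

\subsection{\normalfont\textit{Brief history}}
The scheme of \cite{BFH} is to bound the growth of derivatives by studying measures on a suspension space, to deduce that the action has compact closure, and to finish with Margulis superrigidity. Brown, Damjanovi\'c and Zhang \cite{BDZ} adapted it to $C^1$-actions of real lattices. They applied the invariance principle of Avila and Viana \cite{AV} in a direction where all Lyapunov exponents vanish; the idea of using such a direction is Hurtado's, see \cite{Ca}. They also obtained compactness from uniform $L^q$-bounds on derivatives. We keep this scheme and both of these ideas.

Very recently Lee and Miller \cite{LM} proved that smooth volume-preserving actions of higher rank $p$-adic lattices are isometric in every dimension. They too avoid strong property (T), by a different method based on random local metrics. Their main theorem requires an invariant measure and regularity at least $C^9$, so it does not give Theorem A. The only earlier proof of Theorem A that we know is the one in \cite{GC}.

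\subsection{\normalfont\textit{What is simplified}}
In \cite{GC} the derivatives are first bounded along \emph{every} sequence in $\Gamma$. We begin by bounding them only \emph{on average over a compact open subgroup} $K\leq G$. This is much easier to prove, and it turns out to be enough. The effects on the proof are as follows.

\begin{itemize}
\item The orbits of $K$ in $G/\Gamma$ are open, so the measures that we meet project to Haar measure automatically. Ratner's theorems and the two rounds of averaging along root subgroups disappear.
\item The theorem of Avila and Viana, the subordinate partitions and the second suspension to an $\R^r$-action are replaced by one inequality for the entropy of finite partitions (Lemma~\ref{lem:entropy}).
\item Zimmer's cocycle superrigidity is replaced by the irreducibility of the action of the Weyl group (Proposition~\ref{prop:zero}).
\item Strong property (T) is replaced by ordinary property (T), applied to one unitary representation (Lemma~\ref{lem:tails}).
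\item The Hilbert--Smith theorem for H\"older actions is replaced by the Peter--Weyl theorem and Thurston's stability theorem (Section~\ref{sect:finite}).
\end{itemize}

Besides textbook material and Thurston's theorem, we quote only classical results that also underlie \cite{GC}: property (T), the theorems of Howe--Moore and Oseledets, a lemma of Tits, and Margulis' superrigidity and normal subgroup theorems. Each is stated below. No result of \cite{BFH,BDZ,GC,LM} is used.

\section{Proof outline}
\label{sect:outline}

The passage to one factor is that of \cite[Section 2]{GC}. It rests on the Normal Subgroup Theorem \cite[Chapters IV and VIII]{Ma}: for $\Gamma$ as in Theorem A, an infinite normal subgroup has finite index. Compact factors of $G$ do not affect this statement, since projecting them away has finite kernel on $\Gamma$.

\begin{proof}[Proof of Theorem A assuming Theorem A$'$]
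Choose $p\in S$ such that $\GG_p$ has rank $r$. In each of the other factors choose a torsion-free compact open subgroup, and let $U$ be their product. Then $\Gamma'=\Gamma\cap(\GG_p(\Q_p)\times U)$ is a lattice in the open subgroup $\GG_p(\Q_p)\times U$, and it projects isomorphically onto a lattice in $\GG_p(\Q_p)$. Thus $\Gamma'$ is infinite, while $\alpha(\Gamma')$ is finite by Theorem A$'$. Hence $\ker\alpha$ is infinite, and so has finite index.
\end{proof}

In Theorem A$'$ we may replace $\GG$ by its simply connected cover and $\Gamma$ by its preimage, because on $k$-points the covering has finite kernel and open image of finite index. The cover is the restriction of scalars of an absolutely almost simple group of the same relative rank over a finite extension of $k$. So from now on we work under the hypotheses of Theorem A$'$, with $\GG$ \emph{simply connected and absolutely almost simple}.

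We write $\gamma x$ for $\alpha(\gamma)(x)$ and assume that $d=\dim M\geq1$. We fix a smooth embedding $\iota:M\to\R^N$, and give $M$ the induced Riemannian metric and its volume $dx$.

\subsection*{Step 1: Subexponential growth on average}
The group $G$ acts on the suspension $M^\alpha$, a bundle over $G/\Gamma$ with fibre $M$. If $\mathcal D_zg$ is the derivative of $g\in G$ along the fibre at $z\in M^\alpha$, we put
\[
\ell(g,z)=\log\max\{\|\mathcal D_zg\|,\|(\mathcal D_zg)^{-1}\|\}.
\]
Let $A\cong\Z^r$ be the discrete part of a maximal split torus, and let $K$ be an admissible compact open subgroup with Haar probability measure $d\kappa$. These objects are defined in Sections~\ref{sect:groups} and~\ref{sect:dynamics}.

\begin{theo}
\label{theo:average}
For every $a\in A$,
\[
\lim_{n\to\infty}\frac1n\sup_{z\in M^\alpha}\int_K\ell(a^n,\kappa z)\,d\kappa=0.
\]
\end{theo}

\subsection*{Step 2: Property (T)}
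Whether or not it preserves a volume, a $C^1$-diffeomorphism preserves the Liouville measure on $T^*M$. Property (T) provides a spectral gap for the resulting unitary representation. Comparing this gap with Theorem~\ref{theo:average} gives a bound that is uniform over $\Gamma$.

\begin{theo}
\label{theo:Lq}
For every $1\leq q<\infty$,
\[
\sup_{\gamma\in\Gamma}\int_M\|D_x\gamma\|^q\,dx<\infty .
\]
\end{theo}

\subsection*{Step 3: Finite orbits}
By Theorem~\ref{theo:Lq} the closure of $\alpha(\Gamma)$ in $\Homeo(M)$ is compact. Averaging over it, we approximate $\iota$ by a map $F$ whose translates span a finite-dimensional space. Superrigidity shows that $F$ is invariant under a subgroup of finite index. Every point at which $F$ has injective derivative then has a finite orbit, and Thurston's theorem completes the proof.

\subsection*{Paper outline}
Sections~\ref{sect:groups} and~\ref{sect:dynamics} contain the preliminaries on $G$ and on the suspension. The three steps are carried out in Sections~\ref{sect:average}, \ref{sect:Lq} and~\ref{sect:finite}.

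\section{\texorpdfstring{$p$}{p}-adic groups}
\label{sect:groups}

We use the following classical theorems.

\smallskip
\noindent\textit{Property (T)} \cite[Chapter 1]{BHV}. Both $G$ and its lattices have property (T). In particular $G$ is compactly generated, and its lattices are finitely generated with finite abelianisation. For each compact generating set of $G$ there is $\eta>0$ such that, in any unitary representation without nonzero invariant vectors, every unit vector is moved a distance at least $\eta$ by some element of that set.

\smallskip
\noindent\textit{The Howe--Moore theorem} \cite{HM}. In a unitary representation of $G$, a vector with non-compact stabiliser is $G$-invariant. Applied to $\ell^2(G/U)$, this shows that the only non-compact open subgroup $U\leq G$ is $G$ itself. Applied to $L^2(G/\Gamma)$, it shows that every unbounded subgroup is ergodic for the Haar probability measure $m_{G/\Gamma}$.

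\smallskip
\noindent\textit{Margulis superrigidity} \cite[Theorem VII.5.6]{Ma}. Let $k'$ be a local field of characteristic $0$ and $\HH$ a connected absolutely simple adjoint $k'$-group. If a lattice in $G$ has a homomorphism to $\HH(k')$ with unbounded Zariski-dense image, then $\HH$ has the same absolute type as $\GG$. In particular its absolute rank is at least $r$.

\subsection{Tori and compact open subgroups}
For the structure theory see \cite[\S21]{Bo}. Let $\mathcal O$ be the ring of integers of $k$, $\varpi$ a uniformiser, and $|\cdot|$ the normalised absolute value. Fix a maximal $k$-split torus $T$, with root system $\Sigma$ and weight decomposition $\mathfrak g=\bigoplus_{\beta\in\Sigma\cup\{0\}}\mathfrak g_\beta$. The values at $\varpi$ of the cocharacters of $T$ form a discrete subgroup $A\cong\Z^r$ of $G$. We view it as a lattice in $A_\R=A\otimes\R$.

For $\beta\in\Sigma$ the function $\log|\beta|$ extends linearly from $A$ to $A_\R$, and the kernels of these functionals cut out the Weyl chambers. Each closed chamber is the convex cone spanned by $r$ elements of $A$. The normaliser of $T$ in $G$ preserves $A$ and induces the Weyl group, which acts irreducibly on $A_\R$.

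\begin{defn}
For a compact open subgroup $K\leq G$ and $g\in G$, put
\[
K_g=K\cap g^{-1}Kg,\qquad \tau(g)=\log[K:K_g].
\]
We call $K$ \emph{admissible} if it is torsion-free and $\tau(bc)=\tau(b)+\tau(c)$ whenever $b,c\in A$ lie in a common closed Weyl chamber.
\end{defn}

The model is a principal congruence subgroup of high level. The next two lemmas are standard.

\begin{lem}
\label{lem:admissible}
Every neighbourhood of the identity contains an admissible subgroup.
\end{lem}

\begin{proof}
Realise $\GG$ as a matrix group. Choose an $\mathcal O$-lattice in each $\mathfrak g_\beta$, and let $\Lambda$ be their direct sum multiplied by a large power of $p$. Then $K=\exp\Lambda$ is a small torsion-free compact open subgroup, and $\exp:\Lambda\to K$ is a homeomorphism carrying Haar measure to Haar measure \cite[Chapters 4 and 9]{DDMS}. The series $\exp$ and $\log$ commute with conjugation, so $K_b=\exp(\Lambda\cap\Ad(b)^{-1}\Lambda)$ for $b\in A$. Therefore
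\[
\tau(b)=\sum_{\beta\in\Sigma}\dim\mathfrak g_\beta\cdot\max\{0,\log|\beta(b)|\},
\]
which is additive on each closed chamber.
\end{proof}

\subsection{The spectral gap}
In a unitary representation $\sigma$ of $G$, let $e_K$ and $e_G$ be the orthogonal projections onto the $K$-fixed and the $G$-fixed vectors.

\begin{lem}
\label{lem:gap}
If $K$ is admissible, there are $a\in A$ and $0<\rho<1$ such that
\[
\|e_K\sigma(a^{\pm n})e_K-e_G\|\leq\rho^n
\]
for all $n\geq1$ and all unitary representations $\sigma$.
\end{lem}

\begin{proof}
Choose a root $\beta$, an element $b\in A$ with $|\beta(b)|>1$, and a nonzero $Z\in\mathfrak g_\beta$ with $\exp(\mathcal OZ)\subset K$. The subgroups $\langle K,b^j\exp(\mathcal OZ)b^{-j}\rangle$ are open and increase with $j$. Their union contains $\exp(kZ)$, so it is non-compact and equals $G$. By compact generation one of them equals $G$. Hence $K\cup aKa^{-1}$ generates $G$ for some $a=b^j$. Let $\eta\in(0,1)$ be a constant given by property (T) for this set.

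We may assume that $e_G=0$. If $v$ and $w$ are $K$-fixed unit vectors, each element of $K\cup aKa^{-1}$ moves $v$ by at most $2\|v-\sigma(a)w\|$. So $\|v-\sigma(a)w\|\geq\eta/2$, and consequently $\|e_K\sigma(a)e_K\|\leq\rho:=1-\eta^2/8$.

Normalise the Haar measure of $G$ so that $K$ has mass $1$; then $KgK$ has mass $e^{\tau(g)}$. The $n$th convolution power of $\one_{KaK}$ is non-negative and integer-valued, is positive on $Ka^nK$, and has integral $e^{n\tau(a)}=e^{\tau(a^n)}$. It therefore equals $\one_{Ka^nK}$. This gives $e_K\sigma(a^n)e_K=(e_K\sigma(a)e_K)^n$, and the estimate for $a^n$ follows. For $a^{-n}$, take adjoints.
\end{proof}

\subsection{Homomorphisms to compact Lie groups}
The first half of the next proof is the usual deduction from superrigidity, as in \cite{BFH,GC}. It uses Tits' lemma \cite[Lemma 4.1]{Ti}: if a nonzero element $t$ of a finitely generated field is not a root of unity, then the field embeds in a local field in which $|t|\neq1$.

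\begin{lem}
\label{lem:compact}
Suppose that $\Gamma$ has a homomorphism with dense image to a compact Lie group $L$. Then every homogeneous space $L/L'$, with $L'$ closed, is finite or has dimension greater than $r$.
\end{lem}

\begin{proof}
Suppose that $\dim L/L'>0$. Passing to a finite index subgroup of $\Gamma$ and a component of $L/L'$, and dividing by the kernel of the action, we may assume that $L$ is connected and acts faithfully. It is semisimple because $\Gamma$ has finite abelianisation.

Let $\HH$ be a simple adjoint quotient of the complexification of $L$, realised as a matrix group over $\Q$. The image of $\Gamma$ in $\HH(\mathbb C)$ is finitely generated and Zariski dense, and consists of diagonalisable matrices. Finitely generated linear torsion groups are finite, so one of these matrices has an eigenvalue $t$ that is not a root of unity. Apply Tits' lemma to the field generated by $t$ and all the matrix entries. This gives a homomorphism $\Gamma\to\HH(k')$ with unbounded Zariski-dense image, for some local field $k'$. By superrigidity, $\rank L\geq r$.

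A torus acting smoothly and faithfully on a connected manifold has a free orbit. Applying this to a maximal torus of $L$, we see that $\dim L/L'\geq r$, and that in the case of equality $L/L'$ is a torus. This is impossible, since $\pi_1(L)$ and $\pi_0(L')$ are finite and hence so is $\pi_1(L/L')$.
\end{proof}

\section{Facts from smooth dynamics}
\label{sect:dynamics}

\subsection{The suspension}
Let $M^\alpha$ be the quotient of $G\times M$ by the relation $(g\gamma,x)\sim(g,\gamma x)$. The group $G$ acts on it by left multiplication, and the projection $\pi:M^\alpha\to G/\Gamma$ is equivariant.

Fix an admissible $K$. Being compact and torsion-free, it acts freely on $G/\Gamma$. Its orbits therefore all have the same positive measure, so there are finitely many of them, say $Kg_i\Gamma$ for $i\in I$. The map $(\kappa,i,x)\mapsto[\kappa g_i,x]$ identifies $M^\alpha$ with the compact space $K\times I\times M$. It identifies $m_{G/\Gamma}$ with the uniform probability measure on $K\times I$. In these coordinates
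\begin{equation}
\label{eq:action}
g(\kappa,i,x)=(\kappa',j,\gamma x),\qquad\text{where }g\kappa g_i=\kappa'g_j\gamma .
\end{equation}
Since $gK_gg^{-1}\subset K$, \emph{the pair $(j,\gamma)$ depends only on $g$, $i$ and the coset $K_g\kappa$.}

For $z=(\kappa,i,x)$ put $\mathcal D_zg=D_x\gamma$, and define $\ell(g,z)$ as in Section~\ref{sect:outline}. This function is continuous in $z$, and the chain rule gives
\begin{equation}
\label{eq:subadditive}
0\leq\ell(gh,z)\leq\ell(g,hz)+\ell(h,z).
\end{equation}

\subsection{Lyapunov exponents}
All measures on $M^\alpha$ will be Borel probability measures. If $\mu$ is invariant under $b\in A$, we set
\[
\chi_\mu(b)=\lim_{n\to\infty}\frac1n\int\ell(b^n,z)\,d\mu=\inf_{n\geq1}\frac1n\int\ell(b^n,z)\,d\mu .
\]
Another choice of $K$ or of the $g_i$ changes the norms on the fibres by a bounded factor, so it does not change $\chi_\mu$. By \eqref{eq:subadditive}, for fixed $g$ the difference $\ell(gb^ng^{-1},gz)-\ell(b^n,z)$ is bounded in $n$ and $z$. So if $g$ normalises $A$, then
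\begin{equation}
\label{eq:conjugation}
\chi_{g_*\mu}(gbg^{-1})=\chi_\mu(b).
\end{equation}

Oseledets' theorem for $\Z^r$-actions \cite[Theorem 2.4]{BRHW} gives the following.

\begin{theo}
\label{theo:Oseledets}
If $\mu$ is $A$-invariant and $A$-ergodic, there are linear functionals $\lambda_1,\dots,\lambda_d$ on $A_\R$ such that, for each $b\in A$, the Lyapunov exponents of $\mathcal Db$ counted with multiplicity are $\lambda_1(b),\dots,\lambda_d(b)$ almost everywhere. In particular
\[
\chi_\mu(b)=\max_i|\lambda_i(b)|,\qquad \sum_i\lambda_i(b)=\lim_{n\to\infty}\frac1n\log|\det\mathcal D_zb^n|\quad\text{for $\mu$-a.e. }z .
\]
\end{theo}

\subsection{Thurston stability}
This will be used only in the last paragraph of the proof.

\begin{theo}[{\cite{Th}}]
\label{theo:Thurston}
Let a finitely generated group with finite abelianisation act on a connected manifold by $C^1$-diffeomorphisms. If there is a point which every element fixes with identity derivative, then the action is trivial.
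\end{theo}

\section{Proof of Theorem~\ref{theo:average}: An entropy count}
\label{sect:average}

For a compact subgroup $J\leq G$ and a measure $\mu$ on $M^\alpha$, let $J*\mu$ be the average of $g_*\mu$ over $g\in J$.

\subsection{The invariance principle}
Let $\mu$ be an $A$-invariant measure with $\pi_*\mu=m_{G/\Gamma}$. We regard functions on $M^\alpha$ as random variables for $\mu$, and write $H$ for Shannon entropy. For $z=(\kappa,i,x)$ and $b\in A$ put
\[
y(z)=(i,x),\qquad s_b(z)=(K_b\kappa,i).
\]
Thus $s_b(z)$ is the $K_b$-orbit of $\pi(z)$, and $s_b$ is uniformly distributed on $|I|e^{\tau(b)}$ values. We need two observations:
\begin{enumerate}
\item[(a)] $y(z)$ and $s_b(z)$ determine $y(bz)$;
\item[(b)] $s_b(z)$ and $s_c(bz)$ determine $s_{cb}(z)$.
\end{enumerate}
The first follows from \eqref{eq:action}. For the second, suppose that $z'$ gives the same two values as $z$, and write $\pi(z')=u\pi(z)$ with $u\in K_b$. The element $bub^{-1}\in K$ takes $\pi(bz)$ to $\pi(bz')\in K_c\pi(bz)$. As $K$ acts freely, $bub^{-1}\in K_c$, and so $u\in K_{cb}$.

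Define
\[
\Delta(b)=\tau(b)-H(s_b\mid y).
\]
Given $y$, the variable $s_b$ has $e^{\tau(b)}$ possible values. So $\Delta(b)\geq0$, with equality exactly when the conditional law of the coset $K_b\kappa$ given $y$ is almost surely uniform. Since $K$ acts only on the coordinate $\kappa$, this means that
\begin{equation}
\label{eq:equality}
\Delta(b)=0\quad\Longleftrightarrow\quad K_b*\mu=K*\mu .
\end{equation}
By (b), (a) and the $b$-invariance of $\mu$,
\[
H(s_{cb}\mid y)\leq H(s_b\mid y)+H(s_c\circ b\mid y,s_b)\leq H(s_b\mid y)+H(s_c\mid y).
\]
As $K$ is admissible, it follows that
\begin{equation}
\label{eq:superadditive}
\Delta(bc)\geq\Delta(b)+\Delta(c)\qquad\text{for $b,c$ in a common closed chamber.}
\end{equation}

The next lemma is a finite form of the inequality behind the invariance principle of Ledrappier, Crauel and Avila--Viana \cite{Le,Cr,AV}; see also \cite{TY} for a formulation by entropy. The counting in its proof is Ruelle's \cite{Ru}. Recall that $M\subset\R^N$.

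\begin{lem}
\label{lem:entropy}
For every $b\in A$ we have $\Delta(b)\leq N\chi_\mu(b)$.
\end{lem}

\begin{proof}
For $\delta$ a negative power of $2$, let $y_\delta(\kappa,i,x)$ record $i$ and the half-open dyadic cube of side $\delta$ in $\R^N$ that contains $x$. Only finitely many $\gamma$ occur in \eqref{eq:action} for $g=b$. They are $C^1$, so for small $\delta$ they all satisfy
\[
|\gamma x-\gamma x'|\leq2\|D_x\gamma\|\,|x-x'|
\]
whenever $x,x'\in M$ lie in the same cube. The pair $(j,\gamma)$ is constant on the level set of $(y_\delta,s_b)$ through a point $z$. Hence $y_\delta\circ b$ takes at most $Ce^{N\ell(b,z)}$ values on this set, where $C$ depends only on $N$. Therefore
\[
H(y_\delta\circ b\mid y_\delta,s_b)\leq N\int\ell(b,z)\,d\mu+\log C .
\]
By (b), the variable $s_{b^n}$ is determined by the list
\[
y_\delta,\ s_b,\ y_\delta\circ b,\ s_b\circ b,\ \dots,\ y_\delta\circ b^{n-1},\ s_b\circ b^{n-1}.
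\]
Applying the chain rule for entropy in this order gives
\[
n\tau(b)=\tau(b^n)\leq H(s_{b^n})\leq H(y_\delta)+nH(s_b\mid y_\delta)+nH(y_\delta\circ b\mid y_\delta,s_b).
\]
Divide by $n$ and let $n\to\infty$. Then let $\delta\to0$, so that $H(s_b\mid y_\delta)\to H(s_b\mid y)$ by martingale convergence. We obtain
\[
\Delta(b)\leq N\int\ell(b,z)\,d\mu+\log C .
\]
Finally, apply this to $b^n$, use $n\Delta(b)\leq\Delta(b^n)$ from \eqref{eq:superadditive}, divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Vanishing of the exponents}

\begin{prop}
\label{prop:zero}
If $\mu$ is $A$-invariant and $\pi_*\mu=m_{G/\Gamma}$, then $\chi_\mu$ vanishes on $A$.
\end{prop}

\begin{proof}
Since $m_{G/\Gamma}$ is $A$-ergodic, almost every $A$-ergodic component of $\mu$ projects to it. By bounded convergence, $\chi_\mu(b)$ is the average of its values on the components. So we may assume that $\mu$ is ergodic.

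The functionals of Theorem~\ref{theo:Oseledets} have a common zero $v\neq0$ in $A_\R$. In case (i) this is because $d<r$. In case (ii) the Jacobians of all elements of $\alpha(\Gamma)$ lie in a fixed compact subset of $(0,\infty)$, so the $r$ functionals sum to zero.

Let $\omega_1,\dots,\omega_r\in A$ span a closed chamber containing $v$. Write $v=\sum t_i\omega_i$ in $A_\R$, with all $t_i\geq0$ and, after renumbering, $t_1>0$. Put $\omega=\omega_1$. The elements $b_n=\prod_i\omega_i^{\lfloor nt_i\rfloor}$ of $A$ stay within bounded distance of $nv$, so $\chi_\mu(b_n)=\max_i|\lambda_i(b_n)|$ is bounded. By \eqref{eq:superadditive} and Lemma~\ref{lem:entropy},
\[
\lfloor nt_1\rfloor\Delta(\omega)\leq\Delta(b_n)\leq N\chi_\mu(b_n).
\]
Hence $\Delta(\omega)=0$. The same argument for $-v$ gives $\Delta(\omega^{-1})=0$. Since $\omega K_\omega\omega^{-1}=K_{\omega^{-1}}$ and $\omega_*\mu=\mu$, two applications of \eqref{eq:equality} yield
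\[
\omega_*(K*\mu)=\omega_*(K_\omega*\mu)=K_{\omega^{-1}}*\mu=K*\mu .
\]
The stabiliser of $K*\mu$ thus contains $K$ and $\omega$. It is open and non-compact, so it is $G$. This holds for every admissible $K$, and $K*\mu\to\mu$ as $K$ shrinks to the identity. By Lemma~\ref{lem:admissible}, $\mu$ is $G$-invariant.

Now \eqref{eq:conjugation} shows that the seminorm $\max_i|\lambda_i|$ is invariant under the Weyl group on $A$, and hence on $A_\R$. Its null space is an invariant subspace containing $v$. By irreducibility it is all of $A_\R$.
\end{proof}

\subsection{Averaging over \texorpdfstring{$K$}{K}}

\begin{proof}[Proof of Theorem~\ref{theo:average}]
Suppose that the statement fails for some $a$, necessarily non-trivial. Then there are $\varepsilon>0$ and, for infinitely many $n$, points $z_n$ with $\int_K\ell(a^n,\kappa z_n)\,d\kappa\geq\varepsilon n$. Let $\mu$ be a weak-$*$ limit point of the measures
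\[
\mu_n=\frac1n\sum_{j=0}^{n-1}a^j_*(K*\delta_{z_n}).
\]
It is $a$-invariant. The projection of $K*\delta_{z_n}$ to $G/\Gamma$ is at most $|I|\,m_{G/\Gamma}$, so the same is true of $\pi_*\mu_n$ and of $\pi_*\mu$. As $a$ is ergodic on $G/\Gamma$, it follows that $\pi_*\mu=m_{G/\Gamma}$.

Fix $m\geq1$ and let $n\geq m$. Cut an orbit segment of length $n$ into blocks of length $m$ and two shorter end pieces, and average \eqref{eq:subadditive} over the $m$ possible starting points of the first block. This gives
\[
\ell(a^n,z)\leq\frac1m\sum_{j=0}^{n-1}\ell(a^m,a^jz)+2m\max_{M^\alpha}\ell(a,\cdot).
\]
Integrating against $K*\delta_{z_n}$, dividing by $n$ and passing to the limit, we get $\int\ell(a^m,z)\,d\mu\geq\varepsilon m$. That this holds for all $m$ says exactly that $\chi_\mu(a)\geq\varepsilon$.

Consider all $a$-invariant measures that project to $m_{G/\Gamma}$ and satisfy these inequalities. They form a non-empty compact convex set, which $A$ preserves by \eqref{eq:conjugation}. Since $A$ is abelian, it has a fixed point in this set. This contradicts Proposition~\ref{prop:zero}.
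\end{proof}

\section{Proof of Theorem~\ref{theo:Lq}: The cotangent bundle}
\label{sect:Lq}

Let $\Gamma$ act on $T^*M$ by $\gamma\xi=\xi\circ(D_x\gamma)^{-1}$ for $\xi\in T_x^*M$. This action preserves the Liouville measure $dx\,d\xi$, because the Jacobians in the base and in the fibre cancel. By Fubini's theorem this needs only $C^1$ regularity. Form the suspension of $T^*M$ as in Section~\ref{sect:dynamics}:
\[
Y=(G\times T^*M)/\Gamma=K\times I\times T^*M .
\]
The product $\nu$ of $m_{G/\Gamma}$ and the Liouville measure is an infinite $G$-invariant measure on $Y$. For $w=(\kappa,i,\xi)\in Y$ put $|w|=|\xi|$. The sets $B_t=\{w:|w|\leq e^t\}$ are $K$-invariant and have finite measure. If $w$ lies over $z\in M^\alpha$, then
\begin{equation}
\label{eq:move}
e^{-\ell(g,z)}|w|\leq|gw|\leq e^{\ell(g,z)}|w| .
\end{equation}

We shall find an invariant set that is close to the unit ball bundle $B_0$. Property (T) has long been used to produce invariant metrics and densities, see \cite{Zi,KLZ}. The estimate below is modelled on Gromov and Milman's deduction of concentration around a median from a spectral gap \cite{GM}. The point here is that the rate of decay can be made as large as we like.

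\begin{lem}
\label{lem:tails}
There is a $\Gamma$-invariant Borel set $\Omega_0\subset T^*M$ with the following property. Put $\Omega=K\times I\times\Omega_0$ and
\[
E_t=(B_{-t}\setminus\Omega)\cup(\Omega\setminus B_t),\qquad t\geq0.
\]
Then for every $s>0$ there is $C_s$ such that $\nu(E_t)\leq C_se^{-st}$ for all $t\geq0$.
\end{lem}

\begin{proof}
Take $a$ and $\rho$ from Lemma~\ref{lem:gap}, and let $Q$ be the orthogonal projection of $L^2(Y,\nu)$ onto the $G$-invariant functions. For $K$-invariant $f\in L^2(Y,\nu)$ put $P_nf(w)=\int_Kf(a^n\kappa w)\,d\kappa$. Lemma~\ref{lem:gap} says that
\begin{equation}
\label{eq:gap}
\|P_nf-Qf\|_2\leq\rho^n\|f\|_2 .
\end{equation}
In particular $Qf=\lim P_nf$. So on $K$-invariant functions $Q$ preserves order, and commutes with multiplication by the indicator of any $G$-invariant set.

The function $\varphi=Q\one_{B_0}$ is $G$-invariant. Lifting it to $G\times T^*M$ shows that it agrees almost everywhere with a $\Gamma$-invariant Borel function of the coordinate $\xi$ alone. Using this representative, let
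\[
\Omega=\{\varphi>1/2\}.
\]
This is a $G$-invariant set of the required form, and it has finite measure because $\varphi\in L^2$. The sets $E_t$ are $K$-invariant, have finite measure, and decrease with $t$. Hence
\begin{equation}
\label{eq:half}
Q\one_{E_t}\leq Q\one_{E_0}=\one_{Y\setminus\Omega}\,\varphi+\one_\Omega\,(1-\varphi)\leq\tfrac12 .
\end{equation}

Given $s$, define $\varepsilon>0$ by $\rho=e^{-4s\varepsilon}$. By Theorem~\ref{theo:average} we can fix $n$ such that $16\rho^n\leq1$ and $\int_K\ell(a^n,\kappa z)\,d\kappa\leq\varepsilon n$ for all $z$. Put $R=4\varepsilon n$, so that $\rho^n=e^{-sR}$. By Markov's inequality, for every $z$ the set of $\kappa\in K$ with $\ell(a^n,\kappa z)\leq R$ has measure at least $3/4$. If $w\in E_{t+R}$ lies over $z$, then $a^n\kappa w\in E_t$ for all these $\kappa$, by \eqref{eq:move} and the invariance of $\Omega$. Thus $P_n\one_{E_t}\geq3/4$ on $E_{t+R}$. Comparing with \eqref{eq:half} and using \eqref{eq:gap}, we find
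\[
\nu(E_{t+R})\leq16\,\|P_n\one_{E_t}-Q\one_{E_t}\|_2^2\leq16\rho^{2n}\nu(E_t)\leq e^{-sR}\nu(E_t).
\]
Iterating proves the lemma with $C_s=e^{sR}\nu(E_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Lq}]
Let $\gamma\in\Gamma$ and $t\geq0$. Every covector $\xi$ satisfies either $\xi\notin\Omega_0$ or $\gamma\xi\in\Omega_0$. By Lemma~\ref{lem:tails} and the invariance of the Liouville measure, the set
\[
\{\xi\in T^*M:\ |\xi|\leq e^{-t},\ |\gamma\xi|>e^t\}
\]
therefore has measure at most $2C_se^{-st}$.

Let $u_\gamma(x)=\|(D_x\gamma)^{-1}\|$, which is the norm of $\gamma$ on $T_x^*M$. There is a unit covector $\xi_0$ at $x$ such that $|\gamma\xi|\geq u_\gamma(x)|\langle\xi,\xi_0\rangle|$ for all $\xi\in T_x^*M$. So if $u_\gamma(x)>2e^{2t}$, the set above contains every $\xi\in T_x^*M$ with $|\xi|\leq e^{-t}$ and $|\langle\xi,\xi_0\rangle|\geq e^{-t}/2$. These $\xi$ fill a volume $c_de^{-dt}$, where $c_d>0$ depends only on $d$. Hence
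\[
\operatorname{vol}\{x:u_\gamma(x)>2e^{2t}\}\leq2c_d^{-1}C_s\,e^{(d-s)t}.
\]
As $s$ is arbitrary, the functions $u_\gamma$ are bounded in $L^q(M)$, uniformly in $\gamma$, for every finite $q$.

Finally, $\|D_x\gamma\|=u_{\gamma^{-1}}(\gamma x)$, and the Jacobian $J=|\det D\gamma|$ satisfies $J^{-1}\leq u_\gamma^d$. By Cauchy--Schwarz and a change of variables,
\[
\Big(\int_M\|D_x\gamma\|^q\,dx\Big)^2\leq\int_Mu_{\gamma^{-1}}(\gamma x)^{2q}J\,dx\int_MJ^{-1}\,dx\leq\int_Mu_{\gamma^{-1}}^{2q}\,dx\int_Mu_\gamma^d\,dx .
\]
The right-hand side is bounded independently of $\gamma$.
\end{proof}

\section{Proof of Theorem \texorpdfstring{A$'$}{A'}: Finite orbits}
\label{sect:finite}

Fix $q>d(d+1)$ and put $\theta=1-d/q$, so that $d/\theta<d+1$. Let $W$ be the Sobolev space $W^{1,q}(M,\R^N)$. It embeds continuously in the space of $\theta$-H\"older maps. Its elements are differentiable almost everywhere, with derivative equal to the weak derivative \cite[Chapters 4 and 6]{EG}. As $W$ is reflexive, a bounded sequence in $W$ that converges uniformly also converges weakly in $W$, to the same limit.

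By Theorem~\ref{theo:Lq} the maps $\iota\circ\gamma$, $\gamma\in\Gamma$, lie in a closed ball $\mathcal B\subset W$. So $\alpha(\Gamma)$ is equicontinuous, and its closure $\mathcal H$ in $\Homeo(M)$ is a compact metrisable group. The ball $\mathcal B$ is convex and closed under uniform limits, so it contains $\iota\circ h$ for every $h\in\mathcal H$. We do not need to know that $\mathcal H$ is a Lie group. Instead we borrow the averaging from the Mostow--Palais embedding theorem, see \cite{Br}.

\begin{lem}
\label{lem:immersion}
There is $F\in W$ whose translates $F\circ\gamma$, $\gamma\in\Gamma$, span a finite-dimensional space, and which has an injective derivative on a set of positive volume.
\end{lem}

\begin{proof}
By the Peter--Weyl theorem, the real functions on $\mathcal H$ whose translates span a finite-dimensional space form a dense subalgebra of $C(\mathcal H,\R)$. Taking squares, we find such functions $\phi_j\geq0$, of integral $1$, with $\phi_j\,dh$ converging weakly to the point mass at the identity. Put
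\[
F_j(x)=\int_{\mathcal H}\phi_j(h)\,\iota(hx)\,dh .
\]
Composing $F_j$ with $\gamma$ replaces $\phi_j$ by a right translate, so the translates of $F_j$ span a finite-dimensional space.

Each $F_j$ is a uniform limit of convex combinations of maps $\iota\circ h$, so $F_j\in\mathcal B$. Moreover $F_j\to\iota$ uniformly, and hence weakly in $W$. By Mazur's lemma, finite convex combinations of the $F_j$ approach $\iota$ in norm. One such combination $F$ satisfies $\|D_xF-D_x\iota\|<1$ on a set of positive volume. On this set $D_xF$ is injective, since $D_x\iota$ is isometric.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Take $F$ from Lemma~\ref{lem:immersion}, and let $V$ be the span of the coordinates of all the maps $F\circ\gamma$. This is a finite-dimensional space of $\theta$-H\"older functions, on which $\Gamma$ acts preserving the supremum norm. So the closure $L$ of the image of $\Gamma$ in $\GL(V^*)$ is a compact Lie group.

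The evaluation map $\ev:M\to V^*$ is equivariant and $\theta$-H\"older. Its image is therefore a compact $L$-invariant set of Hausdorff dimension at most $d/\theta<d+1$. Each $L$-orbit in $\ev(M)$ is thus a manifold of dimension at most $d\leq r$, and is finite by Lemma~\ref{lem:compact}. Since $\ev(M)$ contains a basis of $V^*$, the group $L$ is finite. Consequently $F$ is invariant under a finite index subgroup $\Gamma_0\leq\Gamma$, and hence under the closure $\mathcal H_0$ of $\alpha(\Gamma_0)$ in $\mathcal H$.

Suppose that $F$ has an injective derivative at $x$. Then $x$ is isolated in $F^{-1}(F(x))$, which contains the orbit $\mathcal H_0x$. This orbit is compact and homogeneous and has an isolated point, so it is finite. Thus the stabiliser of $x$ has finite index in $\Gamma$.

Such points $x$ form a set of positive volume. Being finitely generated, $\Gamma$ has only countably many subgroups of finite index. So one of them, $\Gamma_1$, has a fixed point set of positive volume. At a Lebesgue density point of this set, every element of $\Gamma_1$ has identity derivative. As $\Gamma_1$ is a lattice in $G$, it is finitely generated with finite abelianisation. By Theorem~\ref{theo:Thurston} it acts trivially on $M$, and so $\alpha(\Gamma)$ is finite.
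\end{proof}

\end{document}
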